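\documentclass{amsart}

\usepackage{amsmath, amssymb, url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pw}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Fundamental Units in Families of Cyclic Cubic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Balady attached a cyclic cubic polynomial to each solution of $f^3+g^3+1=\lambda fg$. He showed that along a polynomial family the roots are fundamental units, provided the parameter $n$ is large and a certain factor of the discriminant is squarefree. We study what happens without these hypotheses. For every integer solution with $f\neq g$, apart from three, the roots are fundamental units of the order they generate. For the maximal order we treat every one-parameter family of cyclic cubic units: if the roots are fundamental for a single $n$, then they are fundamental for all but $O(N^\delta)$ integers $|n|\leq N$, for every $\delta>0$. Under the $abc$ conjecture there are only finitely many exceptions.
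\end{abstract}

\maketitle

The best known cubic fields with explicit units are those of Shanks \cite{shanks}, given by
\begin{equation*}
S_n = X^3+(n+3)X^2+nX-1.
\end{equation*}
Further families are due to Lecacheux \cite{lecacheux}, Washington \cite{wash}, and Kishi \cite{kishi}. Balady \cite{balady} obtained all of these, and infinitely many others, from polynomial solutions of $f^3+g^3+1=\lambda fg$. Each solution gives a cubic $X^3+a(n)X^2+\lambda(n)X-1$. His main theorem \cite[Theorem 3.1]{balady} says that two of its roots are fundamental units of the field if $\deg f<\deg g$, the integer $3a(n)+\lambda(n)^2$ is squarefree, and $n$ is sufficiently large. For families of large degree it does not seem to be known that the squarefree condition holds infinitely often.

Work without such a condition has gone one family at a time. Thomas \cite{thomas} found the units of the order generated by the roots of $S_n$, and Lee and Louboutin \cite{LL14} did the same for several other families. The maximal order is harder. Louboutin \cite{lou20} found that for $-1\le n\le 4\cdot10^4$ the roots of $S_n$ fail to be fundamental exactly when $n=3,5,12,54,66,1259,2389$, and he asked whether there are other such $n$. He determined when $2$, $3$, or $7$ divides the unit index. Lu \cite{lu} recently settled the prime $13$, as well as the cases where the order has squarefree or small index in the ring of integers. For Ennola's non-Galois family, Louboutin \cite{lou21} and Choi and Kim \cite{CK} showed that each prime divides the unit index only finitely often.

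We prove two main results. The first (Theorem \ref{orderthm}) is that for every integer solution with $f\neq g$, apart from three, the roots are fundamental units of the order they generate. Nothing is assumed about size, degrees, or square factors. The second (Theorems \ref{mainthm} and \ref{baladythm}) concerns the maximal order. In every one-parameter family of cyclic cubic units, the unit index takes the same value for all but $O(N^\delta)$ integers $|n|\le N$, for every $\delta>0$. This value is $1$ as soon as the index is $1$ for a single $n$. So it is $1$ for Shanks's family, and for every family in which Balady's theorem applies even once. One would like the set of exceptions to be finite. We prove this only under the $abc$ conjecture, which Louboutin \cite{lou17} used for the same purpose in Ennola's family.

Sections \ref{families}--\ref{units} deal with individual fields, and Section \ref{index} lets the parameter vary. Section \ref{examples} applies the results to the known families.

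\section{The Families} \label{families}

By a \emph{triple} we mean integers $(f,g,\lambda)$ satisfying
\begin{equation} \label{surface}
f^3+g^3+1=\lambda fg, \qquad f\neq g.
\end{equation}
Following \cite{balady}, we put
\begin{equation*}
a=3(f^2+g^2-fg)-\lambda(f+g), \qquad P=X^3+aX^2+\lambda X-1, \qquad \Delta=3a+\lambda^2.
\end{equation*}
These are symmetric in $f$ and $g$, so we identify $(f,g,\lambda)$ with $(g,f,\lambda)$. We allow $fg=0$, which gives the \emph{Shanks triples} $(0,-1,\lambda)$, with $P=S_\lambda$ and $\Delta=\lambda^2+3\lambda+9$. It is often better to work with the reciprocal polynomial
\begin{equation*}
Q=X^3-\lambda X^2-aX-1.
\end{equation*}

Let $\omega$ be a primitive cube root of unity and let $\beta=\lambda+3\omega^2f+3\omega g$. Then
\begin{equation} \label{beta}
\beta\overline\beta=\Delta, \qquad \Delta(\beta+\overline\beta)=2\lambda^3+9\lambda a+27.
\end{equation}
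The first identity is immediate, and the two sides of the second differ by $27(f^3+g^3+1-\lambda fg)$. Since $(\beta-\overline\beta)^2=-27(f-g)^2$, we also have
\begin{equation} \label{fourdelta}
4\Delta=(\beta+\overline\beta)^2+27(f-g)^2.
\end{equation}
The common discriminant of $P$ and $Q$ is therefore
\begin{equation*}
\frac{4\Delta^3-(2\lambda^3+9\lambda a+27)^2}{27}=(f-g)^2\Delta^2\neq0.
\end{equation*}
Because this is a square, one rational root would make all three roots rational. They would then all be $\pm1$, and two would coincide. So $P$ is irreducible, and its roots $\theta_1,\theta_2,\theta_3$ generate a cyclic cubic field $K\subset\R$.

We will need the triples with $\Delta<27$. By \eqref{fourdelta} we may assume that $g=f+1$, and then \eqref{surface} gives $f\mid 2$. Thus such a triple is either a Shanks triple or one of
\begin{equation} \label{sporadic}
(1,2,5), \qquad (2,3,6), \qquad (-2,-1,-4).
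\end{equation}
These three have $\Delta=7,9,7$ respectively.

\section{The Discriminant} \label{disc}

Let $K$ be any cyclic cubic field. Fix a generator $\sigma$ of its Galois group, and write $x'=\sigma x$ and $x''=\sigma^2x$. Put
\begin{equation*}
\ell(x)=x+\omega x'+\omega^2x'', \qquad H(x)=|\ell(x)|^2=\tfrac34(x-x')^2+\bigl(x''-\tfrac{x+x'}{2}\bigr)^2.
\end{equation*}
The map $\ell$ has kernel $\Q$ and satisfies $\ell(x')=\omega^2\ell(x)$.

Call an order $R$ of $K$ \emph{stable} if $\sigma R=R$. Then $\ell(R)\cong R/\Z$ is a torsion-free $\Z[\omega]$-module of rank one. Hence $\ell(R)=\Z[\omega]\ell(z)$ for some $z\in R$, and $1,z,z'$ is a basis of $R$. The matrix of conjugates of this basis has determinant $-H(z)$. So $R$ has discriminant $d(R)^2$, where $d(R)=H(z)$. In particular $d(\OO_K)$ is the conductor $c$ of $K$, which is at least $7$, and $d(R)=c\,[\OO_K:R]$.

\begin{lemma} \label{divides}
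If $R$ is a stable order and $x,y\in R$, then $d(R)$ divides both $H(x)$ and $\Tr(y(x-x'))$.
\end{lemma}
\begin{proof}
We have $\ell(x)\overline{\ell(y)}\in d(R)\Z[\omega]$, and taking $y=x$ gives the first claim. Since $x-x'$ has trace zero,
\begin{equation*}
3\Tr(y(x-x'))=\Tr_{\Q(\omega)/\Q}\bigl((1-\omega^2)\ell(x)\overline{\ell(y)}\bigr).
\end{equation*}
The second claim follows because every multiple of $1-\omega^2$ in $\Z[\omega]$ has trace divisible by $3$.
\end{proof}

Now let $K$ come from a triple, and set $\theta=\theta_1$, $\eps=\theta^{-1}$, and $\OO=\Z[\theta_1,\theta_2]$. Lee and Louboutin \cite{LL16} give a general formula for the discriminant of such an order. In our case it can be found directly.

\begin{theorem} \label{discthm}
We have $\OO=\Z+\Z\eps+\Z\eps'$ and $d(\OO)=\Delta$.
\end{theorem}
\begin{proof}
Let $u=\ell(\eps)$. Since $\eps$ is a root of $Q$, we have $u\overline u=\Delta$ and $u^3+\overline u^3=2\lambda^3+9\lambda a+27$. By \eqref{beta}, $\{u^3,\overline u^3\}=\{\Delta\beta,\Delta\overline\beta\}$. Replacing $\sigma$ by $\sigma^2$ if necessary, we get
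\begin{equation} \label{kummer}
u^3=\beta^2\overline\beta, \qquad \overline u^2=\overline\beta u.
\end{equation}
Squaring the relations $3\sigma^k\eps=\lambda+\omega^{-k}u+\omega^k\overline u$ gives
\begin{equation*}
\ell(\eps^2)=\tfrac13(2\lambda u+\overline u^2)=(\lambda+\omega f+\omega^2g)u.
\end{equation*}
The lattice $\Lambda=\Z+\Z\eps+\Z\eps'$ consists of all $x\in\OO_K$ with $\ell(x)\in\Z[\omega]u$. So it is stable under $\sigma$ and contains $\eps^2$. It then contains $\theta=\eps^2-\lambda\eps-a$ and $\eps\eps'=\theta''$. Thus $\Lambda$ is a ring containing $\OO$. Conversely $\OO$ is stable and contains $\eps=\theta'\theta''$. Hence $\OO=\Lambda$ and $d(\OO)=H(\eps)=\Delta$.
\end{proof}

If $\Delta$ is squarefree, then $\OO=\OO_K$, by the argument of \cite[Theorem 2.1]{balady}. Indeed, $3\mid\Delta$ would imply $3\mid\lambda$, hence $3\mid\beta$ and $9\mid\Delta$. So each prime $p\mid\Delta$ lies below a prime $\pw$ of $\Z[\omega]$ with $v_\pw(\beta)=1$ and $v_\pw(\overline\beta)=0$. Then $v_\pw(u^3)=2$ and $p$ ramifies in $K$. Therefore $c=\Delta$.

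\section{Fundamental Units} \label{units}

Theorem \ref{discthm} and Lemma \ref{divides} show that $\eps$ minimizes $H$ on $\OO\setminus\Z$. Gras \cite[Theorem 2]{gras} proved that if $c\neq7,9$, then a unit minimizing $H$ on $\OO_K^\times\setminus\{\pm1\}$ forms a fundamental system with one of its conjugates. When $\OO$ is maximal and $\Delta>9$, Theorem \ref{orderthm} below therefore follows from her result. We too compare values of $H$, rather than regulators, but we do so in an arbitrary stable order.

For a stable order $R$, let $U(R)$ be the group of units of norm $1$, so that $R^\times=\{\pm1\}\times U(R)$. The rule $x^\omega=x'$ makes $U(R)$ a free $\Z[\omega]$-module of rank one. Let $\|x\|$ be the Euclidean length of $(\log|x|,\log|x'|,\log|x''|)$. Since $\sigma$ rotates the plane containing these vectors through $120^\circ$, we have $\|x^\alpha\|=|\alpha|\,\|x\|$ for $\alpha\in\Z[\omega]$.

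Let $E_P=\langle-1,\theta_1,\theta_2\rangle$. If $R\supseteq\OO$, $\eta$ generates $U(R)$, and $\eps=\eta^\alpha$, then
\begin{equation*}
[R^\times:E_P]=|\alpha|^2\in\{1,3,4,7,9,12,13,\dots\}.
\end{equation*}
Let $M$ be the largest absolute value of a conjugate of $\eps$. Some conjugate $\sigma^k\eps$ has absolute value at most $M^{-1/2}\le1$. The formula for $H$ and the bound $|3\sigma^k\eps-\lambda|\le 2|u|$ give
\begin{equation} \label{sizes}
\tfrac34(M-M^{-1/2})^2\le\Delta, \qquad |\lambda|\le2\sqrt\Delta+3.
\end{equation}

\begin{lemma} \label{key}
Let $R\supseteq\OO$ be a stable order and let $i=[R^\times:E_P]$.
\begin{enumerate}
\item[(a)] If $3\mid i$, then $d(R)$ divides $\lambda-3$.
\item[(b)] If $i\ge4$, then $d(R)\le3M^{8/7}+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Here $1-\omega$ divides $\alpha$, so $\eps=\xi/\xi'$ with $\xi\in U(R)$. Then $\lambda-3=\Tr(\eps-1)=\Tr\bigl((\xi')^{-1}(\xi-\xi')\bigr)$, and Lemma \ref{divides} applies.

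(b) After inverting $\eta$ if necessary, we can label its conjugates $\eta_1,\eta_2,\eta_3$ so that the logarithms of their absolute values are $s_1,s_2,-s_1-s_2$, with $s_1\ge s_2\ge0$. As a function of three real variables, $H$ is convex. Its maximum on the box $[-e^{s_1},e^{s_1}]^2\times[-1,1]$ is therefore attained at a vertex, which gives
\begin{equation*}
d(R)\le H(\eta)\le3e^{2s_1}+1.
\end{equation*}
It remains to show that $\log M\ge7s_1/4$.

A vector in $\R^3$ with coordinate sum $0$ and length $\rho$ has a coordinate at least $\rho/\sqrt6$. Since $\|\eps\|=\sqrt i\,\|\eta\|\ge\sqrt{2i}\,s_1$, we get $\log M\ge2s_1$ when $i\ge12$. If $i=4$ or $9$, then $\eps$ is conjugate to $\eta^{\pm2}$ or $\eta^{\pm3}$, and again $\log M\ge2s_1$.

If $i=7$, then $\eps=\eta_1^x\eta_2^y\eta_3^z$, where $(x,y,z)$ is a permutation of $(3,1,0)$ or $(3,2,0)$. Cyclic shifts of the exponents give the conjugates of $\eps$. The cyclic classes of $(3,1,0)$, $(3,2,0)$, and $(2,3,0)$ give $\log M\ge2s_1$. The remaining class contains $(3,0,1)$ and $(1,3,0)$, so
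\begin{equation*}
4\log M\ge3(2s_1-s_2)+(s_1+3s_2)=7s_1. \qedhere
\end{equation*}
\end{proof}

Part (a) says nothing when $\lambda=3$. For that case we use a relation with Shanks's fields which is also noted in \cite{BW}. Let $\xi$ be a root of $S_m$. The traces of $\xi/\xi'$ and $\xi'/\xi$ have sum $\Tr(\xi)\Tr(\xi^{-1})-3=-m^2-3m-3$. Their difference is a square root of the discriminant of $S_m$, namely $\pm(m^2+3m+9)$. So one of these two quotients has minimal polynomial
\begin{equation} \label{quotient}
X^3-3X^2-(m^2+3m+6)X-1.
\end{equation}

\begin{theorem} \label{orderthm}
For every triple other than the three in \eqref{sporadic}, $\{\theta_1,\theta_2\}$ is a system of fundamental units of $\Z[\theta_1,\theta_2]$. For those three, the index $[\OO^\times:E_P]$ is $4$, $4$, and $3$ respectively.
\end{theorem}
\begin{proof}
Let $i=[\OO^\times:E_P]$. We first show that $i>1$ forces $\Delta<27$.

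If $i\ge4$, then \eqref{sizes} and Lemma \ref{key}(b) give
\begin{equation*}
\tfrac34(M-M^{-1/2})^2\le\Delta\le3M^{8/7}+1.
\end{equation*}
After division by $M^{8/7}$, the left side is increasing and the right side is decreasing for $M\ge1$. At $M=6.5$ the left side exceeds $27.9$ and the right side is less than $26.5$. Hence $M<6.5$ and $\Delta<27$.

If $i=3$ and $\lambda\neq3$, then $\Delta\le|\lambda-3|\le2\sqrt\Delta+6$, so $\Delta\le13$.

Suppose that $i=3$ and $\lambda=3$. Then \eqref{surface} reads
\begin{equation*}
(f+g+1)\bigl((f-g)^2+(f-1)^2+(g-1)^2\bigr)=0,
\end{equation*}
so $g=-f-1$, $a=9f^2+9f+6$, and $\Delta=27(f^2+f+1)$. Thus $Q$ is \eqref{quotient} with $m=3f$. It follows that $\eps=\xi^{\alpha_0}$, where $\xi$ is a root of $S_{3f}$ and $|\alpha_0|^2=3$. Since $\alpha_0$ and $\alpha$ are associates and $U(\OO_K)$ is torsion-free, $\xi$ lies in $U(\OO)$. But $H(\xi)=m^2+3m+9=\Delta/3$, contrary to Lemma \ref{divides}.

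By Section \ref{families}, only the Shanks triples and those in \eqref{sporadic} remain. The Shanks triples are covered by \cite{thomas}, and can also be finished as follows. We have $\Delta=\lambda^2+3\lambda+9>|\lambda-3|$, so $i\neq3$. Replacing $\lambda$ by $-3-\lambda$ exchanges $P$ and $Q$, so for $\Delta<27$ we need only consider $\lambda=-1,0,1,2$. For these values $M$ is less than $1.81$, $1.88$, $2.66$, $3.51$ respectively. In each case $3M^{8/7}+1$ is less than $\Delta=7,9,13,19$, so $i=1$.

Finally, $\OO$ is maximal whenever $\Delta\le9$, since $c\ge7$. For $(1,2,5)$ and $(2,3,6)$, the polynomials $P$ are $X^3-6X^2+5X-1$ and $X^3-9X^2+6X-1$. Their roots are the squares of the roots of $S_{-1}$ and $S_0$, so $i=4$. For $(-2,-1,-4)$, the polynomial $P$ is \eqref{quotient} with $m=-1$, so $i=3$.
\end{proof}

In particular, $\{\theta_1,\theta_2\}$ is a system of fundamental units of $K$ whenever $\Delta$ is squarefree and different from $7$. This is Balady's theorem with no condition on the degrees or on the size of $n$. The same lemma also allows $\OO$ to be far from maximal. (For Shanks triples, Lu \cite{lu} has a sharper criterion of this kind.)

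\begin{theorem} \label{condthm}
Suppose that $\lambda\neq3$, and let $R\supseteq\OO$ be a stable order with $d(R)>5\Delta^{4/7}$. Then $R^\times=E_P$. In particular, $\{\theta_1,\theta_2\}$ is a system of fundamental units of $K$ if $c>5\Delta^{4/7}$.
\end{theorem}
\begin{proof}
Since $d(R)\le\Delta$, we have $\Delta\ge43$. By \eqref{sizes}, $0<|\lambda-3|<3\sqrt\Delta<d(R)$. Also $M\le1+2\sqrt{\Delta/3}<1.31\sqrt\Delta$, so $3M^{8/7}+1<4.1\Delta^{4/7}+1<d(R)$. Lemma \ref{key} leaves only index $1$.
\end{proof}

\section{The Unit Index in a Family} \label{index}

In this section we do not assume \eqref{surface} until the last theorem. A \emph{family} is any polynomial
\begin{equation*}
P=X^3+a(t)X^2+\lambda(t)X-1,
\end{equation*}
with $a,\lambda\in\Z[t]$ not both constant, whose discriminant $D$ is a nonzero square in $\Z[t]$. We still write $\Delta=3a+\lambda^2$. The letter $n$ denotes an integer with $D(n)\neq0$. As in Section \ref{families}, $P$ is irreducible over $\Q(t)$, and it stays irreducible at $t=n$. Let $K(n)$ be the resulting cyclic cubic field and $c(n)$ its conductor, and put
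\begin{equation*}
i(n)=[\OO_{K(n)}^\times:E_P].
\end{equation*}
Implied constants may depend on the family and on $\delta$.

The plan is to use Siegel's theorem to show that each prime causes an unexpected jump in $i(n)$ only finitely often. The remaining jumps are then large. A large jump forces $K(n)$ to have a very small conductor, and there are few such fields.

Let $\KK=\Q(t,\theta)$, where $P(\theta)=0$, and let $\sigma$ generate its Galois group over $\Q(t)$. The constant field of $\KK$ is $\Q$. Otherwise we would have $\KK=k(t)$ for a cubic field $k$, and $\theta$, being a unit of $k[t]$, would be constant. So $\KK$ is the function field of a smooth projective geometrically irreducible curve $C$, which is a cyclic triple cover of the $t$-line. The field $\R((z))$ has no cyclic cubic extension. Hence \emph{every real point of the $t$-line, including $\infty$, has three distinct real preimages in $C$.} In particular, no branch point is real. If there are $r$ branch points, then $C$ has genus $r-2$, so $r\ge2$.

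Let $A$ be the integral closure of $\Z[t]$ in $\KK$, and let $U(A)$ be its group of elements of norm $1$. Taking divisors embeds $U(A)$ in the group of degree zero divisors supported on the three points over $\infty$. Since $\theta\in U(A)$, the $\Z[\omega]$-module $U(A)$ is free of rank one. Choose a generator $\vartheta$ and write
\begin{equation*}
\theta=\vartheta^\gamma, \qquad j=|\gamma|^2.
\end{equation*}
We call $j$ the \emph{generic index} of the family.

Since $A\subset\Q[t,1/D][\theta]$, setting $t=n$ defines a homomorphism $x\mapsto x(n)$ from $A$ to $\OO_{K(n)}$. It carries $\sigma$ to a generator of the Galois group of $K(n)$. Let $\eta_n$ generate $U(\OO_{K(n)})$. Then for some nonzero $\alpha_n\in\Z[\omega]$,
\begin{equation} \label{alphan}
\vartheta(n)=\eta_n^{\alpha_n}, \qquad i(n)=j\,|\alpha_n|^2.
\end{equation}

We use Siegel's theorem \cite{siegel} in the following form. Let $Z$ be a smooth geometrically irreducible affine curve over $\Q$ with a finite map $t:Z\to\mathbb A^1$. If $t$ is an integer at infinitely many points of $Z(\Q)$, then $Z$ has genus $0$ and at most two points at infinity. Equivalently, the Euler characteristic $\chi(Z(\mathbb C))$ is nonnegative.

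\begin{lemma} \label{oneprime}
Each prime $\pi$ of $\Z[\omega]$ divides $\alpha_n$ for only finitely many $n$.
\end{lemma}
\begin{proof}
Let $q=|\pi|^2$, so that $q=3$, $q=4$, or $q\ge7$. Let $T$ be the torus $x_0x_1x_2=1$, with the action of $\Z[\omega]$ given by $(x_0,x_1,x_2)^\omega=(x_1,x_2,x_0)$. Then $\pi$ acts as an isogeny of degree $q$. Its kernel is isomorphic to $\F_q=\Z[\omega]/\pi$ as a $\Z[\omega]$-module.

Let $C^\circ$ be the part of $C$ over $\mathbb A^1$. The map $\Theta=(\vartheta,\vartheta',\vartheta''):C^\circ\to T$ satisfies $\Theta(\sigma y)=\Theta(y)^\omega$. The curve
\begin{equation*}
\widetilde C=\{(y,x)\in C^\circ\times T: x^\pi=\Theta(y)\}
\end{equation*}
is finite and \'etale of degree $q$ over $C^\circ$, and $\sigma$ acts on it by $(y,x)\mapsto(\sigma y,x^\omega)$. Let $Z=\widetilde C/\langle\sigma\rangle$. This is a smooth affine curve over $\Q$, possibly reducible. The map $t:Z\to\mathbb A^1$ is finite of degree $q$, and it is unramified away from the branch points of $C$.

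Suppose that $\pi\mid\alpha_n$, say $\vartheta(n)=\xi^\pi$. Let $y\in C^\circ(K(n))$ be the point defined by specialization at $n$. Then $(y,(\xi,\xi',\xi''))$ is a point of $\widetilde C$ whose Galois conjugates form its $\sigma$-orbit. It gives a rational point of $Z$ with $t=n$. Assume that this happens for infinitely many $n$. Then some $\Q$-irreducible component $Z_0$ of $Z$ contains infinitely many of these points. It is geometrically irreducible, because it is smooth and has a rational point. By Siegel's theorem,
\begin{equation} \label{euler}
\chi(Z_0(\mathbb C))\ge0.
\end{equation}

We now compute the monodromy group $\Gamma$ of $Z(\mathbb C)\to\mathbb C$. Fix a base point which is not a branch point of $C$, and a point $y\in C$ above it. The fiber of $Z$ is identified with $\{x:x^\pi=\Theta(y)\}$, which is an affine line over $\F_q$. Suppose that a loop lifts to a path in $C$ from $y$ to $\sigma^ky$. It acts on the fiber by continuation along this path followed by $\omega^{-k}$. In additive notation, it acts by an affine map
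\begin{equation} \label{affine}
x\mapsto\omega^{-k}x+b.
\end{equation}
Every $k$ occurs, because $C$ is connected. So the translations in $\Gamma$ form a subgroup $V\subseteq\F_q$ stable under multiplication by $\omega$. Hence $V=0$ or $V=\F_q$.

Suppose that $V=0$. If $q=3$, then $\omega=1$ in $\F_q$, so $\Gamma$ is trivial and $Z_0$ has degree one. If $q\neq3$, then $\Gamma$ has order $3$ and has exactly one fixed point. So $Z$ has exactly one geometric component of degree one, which must be defined over $\Q$. In either case $Z\to\mathbb A^1$ has a section over $\Q$. At the generic point, this is a solution of $x^\pi=\Theta$ in $T(\overline{\Q(t)})$ such that $\tau x=x^{\omega^k}$ for every automorphism $\tau$ restricting to $\sigma^k$ on $\KK$. Thus $x=(\xi,\xi',\xi'')$, where $\xi\in\KK$ has norm $1$ and $\xi^\pi=\vartheta$. Since $\xi^q=\vartheta^{\overline\pi}\in A$, we have $\xi\in U(A)$. This contradicts the choice of $\vartheta$.

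Therefore $V=\F_q$. So $\Gamma$ is transitive, $Z=Z_0$, and
\begin{equation*}
\chi(Z(\mathbb C))=q-\sum_{z\in Z(\mathbb C)}(e_z-1),
\end{equation*}
where $e_z$ is the ramification index of $t$ at $z$.

If $q=3$, then $\Gamma$ is cyclic of order $3$. As $\mathbb C$ is simply connected, $Z$ is totally ramified over some point. That point is not real, and $Z$ is also totally ramified over its complex conjugate. So $\chi\le3-4$, contrary to \eqref{euler}.

If $q\neq3$, then a small loop around a branch point of $C$ has $\omega^{-k}\neq1$ in \eqref{affine}. It acts with one fixed point and $(q-1)/3$ cycles of length three. Hence
\begin{equation*}
\chi=q-\tfrac23r(q-1).
\end{equation*}
Since $r\ge2$, this is negative unless $q=4$ and $r=2$.

In this last case $C$ has genus $0$, and we may take $\pi=2$. For some $n$ the unit $\vartheta(n)$ is a square, hence totally positive. The set $C^\circ(\R)$ consists of three copies of the real $t$-line, and $\vartheta$ has no zeros or poles on it. So $\vartheta>0$ on all of $C^\circ(\R)$. The three points over $\infty$ are real, and $\vartheta$ does not change sign at them, so it has even order at each. As $C$ has genus $0$, $\vartheta$ is a square in $\mathbb C(C)$, and so are $\vartheta'$ and $\vartheta''$. Square roots with product $1$ give a section of $\widetilde C\to C^\circ$ over $\mathbb C$. Its image in $Z$ is a component of degree at most $3$. But $Z$ is connected of degree $4$.
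\end{proof}

\begin{theorem} \label{mainthm}
In any family, the generic index $j$ divides $i(n)$ for every $n$. Let $\EE$ be the set of $n$ with $i(n)\neq j$, and let $\delta>0$.
\begin{enumerate}
\item[(a)] Each prime number divides $i(n)/j$ for only finitely many $n$.
\item[(b)] All but finitely many $n\in\EE$ satisfy $c(n)<|n|^\delta$.
\item[(c)] The number of $n\in\EE$ with $|n|\le N$ is $O(N^\delta)$.
\item[(d)] There are only finitely many $n\in\EE$ for which $\Delta(n)$ is cubefree.
\item[(e)] If the $abc$ conjecture over $\Q$ holds, then $\EE$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
The divisibility and (a) follow from \eqref{alphan} and Lemma \ref{oneprime}.

(b) Let $x\neq1$ be a unit of norm $1$ in a cyclic cubic field of conductor $c$. Its conjugates are at most $e^{\|x\|}$ in absolute value, so Lemma \ref{divides} gives
\begin{equation} \label{short}
7\le c\le H(x)\le4e^{2\|x\|}.
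\end{equation}
Both $\vartheta$ and $\vartheta^{-1}$ are integral over $\Z[t]$. So there is a constant $\kappa$ with $\|\vartheta(n)\|\le\kappa\log|n|$ for $|n|\ge2$. Applying \eqref{short} to $\eta_n$ gives
\begin{equation*}
c(n)\le4|n|^{2\kappa/|\alpha_n|}.
\end{equation*}
By (a), for any $J$ there are only finitely many $n$ with $1<|\alpha_n|\le J$. Taking $J=4\kappa/\delta$ proves (b).

(c) By (b), after discarding finitely many $n$ we may assume that $c(n)\le N^{\delta/3}$. A cyclic cubic field is determined by a Dirichlet character modulo its conductor, so there are at most $N^{2\delta/3}$ possibilities for $K(n)$. By \eqref{short}, the shortest vector of the unit lattice of such a field is bounded below by an absolute constant. Each field therefore contains $O(\log^2N)$ units $x$ with $\|x\|\le\kappa\log N$. Finally, $\vartheta(n)$ and the choice of a generator of the Galois group determine $\theta(n)$, and hence $a(n)$ and $\lambda(n)$. This leaves $O(1)$ values of $n$. The total is $O(N^{2\delta/3}\log^2N)$.

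For (d) and (e) we need a lower bound for $c(n)$. Let $W=\ell(\theta^{-1})^3\in\Z[\omega][t]$. Then $W\overline W=\Delta^3$ and $\KK(\omega)=\Q(\omega,t,\sqrt[3]W)$. Since $C$ is geometrically irreducible, $W$ is not a constant times a cube. So $W=\psi^eW_1$ in $\Z[\omega][t]$, where $\psi$ is nonconstant and irreducible, $\psi\nmid W_1$, and $3\nmid e$. The polynomials $\psi$ and $\overline\psi$ are not proportional, since otherwise $\psi$ would have multiplicity $2e$ in $\Delta^3$. Hence $\varphi=\psi\overline\psi\in\Z[t]$ has degree $m\ge2$, has no repeated roots, and divides $\Delta$ in $\Q[t]$.

Let $\Sigma$ consist of $3$ and the primes dividing the norm of the resultant of $\psi$ and $\overline\psi W_1$. Suppose that $p\notin\Sigma$ divides $\varphi(n)$. Some prime $\pw$ above $p$ divides $\psi(n)$, and it does not divide $\overline\psi(n)W_1(n)$. So $v_\pw(W(n))=e\,v_p(\varphi(n))$. Since $W(n)$ is a cube in $K(n)(\omega)$, we conclude that
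\begin{equation} \label{ramified}
p\mid c(n) \quad\text{or}\quad 3\mid v_p(\varphi(n)).
\end{equation}

(d) The integer $\varphi(n)$ divides a fixed multiple of $\Delta(n)$. If $\Delta(n)$ is cubefree, then $v_p(\varphi(n))$ is bounded for all $p$, and is at most $2$ outside a fixed finite set of primes. By \eqref{ramified}, $c(n)^2\gg|\varphi(n)|\gg n^2$. Now apply (b) with $\delta=1/2$.

(e) The $abc$ conjecture implies that if $\varphi\in\Z[t]$ has degree $m$ and no repeated roots, then $\prod_{p\mid\varphi(n)}p\gg|n|^{m-1-\delta}$ for every $\delta>0$ \cite[Corollary 1]{granville}. By \eqref{ramified}, this product is $\ll c(n)|n|^{m/3}$. Since $m\ge2$, we get $c(n)\gg|n|^{1/3-\delta}$. Now take $\delta=1/7$ and apply (b).
\end{proof}

Because of Siegel's theorem, the proof does not bound the size of the finitely many $n$ that it discards. We now return to Balady's families. Let $f,g,\lambda\in\Z[t]$ satisfy \eqref{surface}, and suppose they are not all constant. Then $a$ and $\lambda$ are not both constant, since otherwise $\Delta=\beta\overline\beta$ would make $\beta$, $f$, and $g$ constant. So $P$ is a family in the above sense.

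\begin{theorem} \label{baladythm}
Let $f,g,\lambda\in\Z[t]$ be a nonconstant solution of \eqref{surface}. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $i(n_0)=1$ for at least one $n_0$, as happens when $\Delta(n_0)$ is squarefree and different from $7$;
\item[(ii)] the polynomial $\Delta$ has no repeated roots, and $\lambda$ is not the constant $3$.
\end{enumerate}
Then for every $\delta>0$, $\{\theta_1,\theta_2\}$ is a system of fundamental units of $K(n)$ for all but $O(N^\delta)$ integers $|n|\le N$. Only finitely many of the exceptions have $\Delta(n)$ cubefree. Under the $abc$ conjecture there are only finitely many exceptions.
\end{theorem}
\begin{proof}
By Theorem \ref{mainthm}, it is enough to show that $j=1$. In case (i) this follows from $j\mid i(n_0)$.

In case (ii), let $u=\ell(\theta^{-1})\in\KK(\omega)$. As in \eqref{kummer} we may assume that $u^3=\beta^2\overline\beta$, and this polynomial has no root of multiplicity greater than $2$. For $x\in A$, the quotient $\mu=\ell(x)/u$ is fixed by $\sigma$, so it lies in $\Q(\omega)(t)$. Since $\mu^3\beta^2\overline\beta=\ell(x)^3$ is a polynomial, so is $\mu$. The ring $\Z[t][\vartheta,\vartheta']$ is a finitely generated $\Z[t]$-module. So there is a positive integer $k$ such that $k\ell(x)\in\Z[\omega][t]\,u$ for all $x$ in this ring.

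It follows that the stable order $R_n=\Z[\vartheta(n),\vartheta'(n)]$, which contains $\theta(n)$, has $d(R_n)\ge\Delta(n)/k^2$. The polynomial $\Delta$ is nonconstant, since otherwise \eqref{sizes} would make $\lambda$ and $a$ constant. So Theorem \ref{condthm} applies to $R_n$ when $n$ is large. It gives $\vartheta(n)\in E_P$, and therefore $\gamma$ is a unit.
\end{proof}

\section{Examples} \label{examples}

The table lists the five families named in \cite{balady}. Its last column gives the parameters at which one of the triples \eqref{sporadic} occurs. By Theorem \ref{orderthm}, the roots are fundamental units of $\Z[\theta_1,\theta_2]$ for every other $n$ with $f(n)\neq g(n)$.

\begin{center}
\begin{tabular}{r|r|r|r|c}
 & $f$ & $g$ & $\lambda$ & $\OO^\times\neq E_P$ \\
\hline
$S_n$ & $0$ & $-1$ & $n$ & never \\
$L_n$ & $-1$ & $-n$ & $-n^2$ & $n=2$ \\
$K_n$ & $-n$ & $-n^2-n-1$ & $-n^3-2n^2-3n-3$ & never \\
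$K'_n$ & $-n$ & $n^3-1$ & $-n^5+2n^2$ & never \\
$B_n$ & $-n^2$ & $n^3-1$ & $-n^4+3n$ & $n=-1$
\end{tabular}
\end{center}

At $n=0$ each row becomes a Shanks triple with $\Delta=9$. So $i(0)=1$, and Theorem \ref{baladythm} applies to all five families. For $S_n$, this shows that the parameters in Louboutin's question number $O(N^\delta)$ up to $N$. Theorem \ref{mainthm}(a) adds that every prime divides the unit index of $S_n$ only finitely often.

Balady \cite[Theorem 4.3]{balady} builds families of arbitrarily large degree by iterating $(f,g)\mapsto(g,(g^3+1)/f)$. This is the polynomial automorphism
\begin{equation*}
(f,g,\lambda)\mapsto(g,\ g\lambda-f^2,\ g\lambda^2-f^2\lambda-fg^2)
\end{equation*}
of the surface $f^3+g^3+1=\lambda fg$; see \cite{KV}. It exchanges the points $(0,-1,0)$ and $(-1,0,0)$. Every family obtained by iteration from $S_n$, $L_n$, or $B_n$ therefore has $i(0)=1$, and Theorem \ref{baladythm} applies to it. No information about squarefree values is needed.

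These families really do give many different fields. A free $\Z[\omega]$-module of rank one has six generators. So if two polynomials $P$ of unit index $1$ define the same field, they are equal or reciprocal. Hence a family with $j=1$ gives explicit fundamental units for $\gg N$ distinct fields as $n$ runs over $|n|\le N$.

The generic index is not always $1$. The family $(n,-n-1,3)$ has $\Delta=27(n^2+n+1)$, and comparing it with $S_{3n}$ by means of \eqref{quotient} shows that $j=3$. So the restriction on $\lambda$ in Theorem \ref{baladythm}(ii) is needed. We do not know whether a polynomial solution of \eqref{surface} with $\lambda\neq3$ can have $j>1$. If so, its $\Delta$ has a repeated root, and its roots are not fundamental for any $n$.

\end{document}
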